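\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ga}{\Gamma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1} }

\begin{document}

\title[Many small maximal independent sets]{Triangle-free graphs with many small maximal independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-vertex triangle-free graph can have $n^{k-O(k^{3/4})}$ maximal independent sets of size $k$, and cannot have more than $n^{k-\Omega(\log k/\log\log k)}$. He, Nie and Spiro conjectured that the maximum is $O(n^{k/2})$. We disprove their conjecture for every $k\ge 13$, and its version for $K_t$-free graphs for every $k>6(t-1)$.
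\end{abstract}

\maketitle

\section{Introduction}
An independent set in a graph is \emph{maximal} if every vertex outside it has a neighbour in it. In 1965, Moon and Moser~\cite{MM} proved that an $n$-vertex graph has at most $3^{n/3}$ maximal independent sets, the extremal graphs being disjoint unions of triangles. Forbidding triangles lowers the bound to $2^{n/2}$, by a theorem of Hujter and Tuza~\cite{HT}. These two results and their stability versions~\cite{KP,LS} underlie the enumeration of maximal triangle-free graphs~\cite{BP} and of maximal sum-free sets~\cite{BLST,LS}.

Suppose now that the size of the independent sets is prescribed. Let $m(n,k)$ be the largest number of maximal independent sets of size $k$ in an $n$-vertex graph. Nielsen~\cite{N} showed that $k$ disjoint cliques of nearly equal order are optimal. That is, if $n=qk+s$ with $0\le s<k$, then
\begin{equation}\label{eq-nielsen}
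m(n,k)=q^{k-s}(q+1)^s\le (n/k)^k.
\end{equation}

He, Nie and Spiro~\cite{HNS} asked for the corresponding analogue of the Hujter--Tuza theorem. Define $m_t(n,k)$ in the same way as $m(n,k)$, with the maximum taken over $K_t$-free graphs. Using a construction of Gowers and Janzer~\cite{GJ}, they proved that for fixed $k$ and $t$,
\begin{equation}\label{eq-hns}
m_t(n,k)\ge n^{\left\lfloor\frac{(t-2)k}{t-1}\right\rfloor-o(1)},
\end{equation}
and that this exponent is correct when $t=3$ and $k\le4$. They proposed the following.

\begin{conjecture}[\cite{HNS}]\label{conj}
For all fixed $t\ge3$ and $k$, we have $m_t(n,k)=O\big(n^{\frac{(t-2)k}{t-1}}\big)$. In particular, $m_3(n,k)=O(n^{k/2})$.
\end{conjecture}

The conjectured bound holds for $(t-1)$-partite graphs. In general, the vertices that complete a given $(k-1)$-set to a maximal independent set form a clique, so
\begin{equation}\label{eq-trivial}
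m_t(n,k)\le (t-1)n^{k-1}.
\end{equation}
The small cases solved in~\cite{HNS} give $m_3(n,k)=O(n^{k-2})$ for $k\ge3$, and we are not aware of an earlier upper bound with a better exponent for any $k\ge5$.

Our main result shows that the exponent of $m_3(n,k)$ is $(1-o(1))k$, about twice the conjectured value, and that its distance from $k$ nevertheless tends to infinity.

\begin{theorem}\label{thm-main}
There are constants $c,C>0$ such that for every sufficiently large $k$ and all $n\ge n_0(k)$,
$$n^{k-Ck^{3/4}}\le m_3(n,k)\le n^{k-c\frac{\log k}{\log\log k}}.$$
Moreover, $m_t(n,k)\ge n^{k-Ck^{2/3}}$ for all $t\ge4$.
\end{theorem}

Conjecture~\ref{conj} already fails for moderate $k$. For triangle-free graphs, the next theorem refutes it for every $k\ge13$.

\begin{theorem}\label{thm-small}
For all fixed $t\ge3$ and $k>6(t-1)$,
$$m_t(n,k)\ge n^{\left\lfloor\frac{(t-2)k}{t-1}\right\rfloor+1-o(1)}.$$
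\end{theorem}

When $k$ may grow with $n$, we determine exactly when forbidding a clique leaves the logarithmic asymptotics of~\eqref{eq-nielsen} unchanged.

\begin{theorem}\label{thm-range}
Fix $t\ge3$. For all $n\ge tk$,
\begin{equation}\label{eq-stab}
m_t(n,k)\le\Big(1-\frac1{14t^2}\Big)^k m(n,k).
\end{equation}
In this range, $\log m_t(n,k)=(1+o(1))\log m(n,k)$ if and only if both $k\to\infty$ and $n/k\to\infty$.
\end{theorem}

Finally, even forbidding all short odd cycles does not bring the exponent down to the bipartite value $k/2$. Here its distance from $k$ lies between two powers of $k$.

\begin{theorem}\label{thm-girth}
Fix an odd $\ell\ge5$, let $k$ be sufficiently large and let $n\ge n_0(k)$. Among $n$-vertex graphs with no odd cycle of length at most $\ell$, the largest number of maximal independent sets of size $k$ is $n^{k-d}$, where
$$c\sqrt{k/\log k}\le d\le 5k^{1-1/(2\ell^2)}$$
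for an absolute constant $c>0$.
\end{theorem}

Our proof of~\eqref{eq-stab} is modelled on part of the work of Liu and Sharifzadeh~\cite{LS} on maximal sum-free sets. They translate between arithmetic and maximal independent sets by means of Cayley-like link graphs. They then separate a dense case from a sparse one, and treat the latter by a stability version of the Moon--Moser bound, proved by a weighted induction that branches at a vertex. Inequality~\eqref{eq-stab} carries this stability argument over to~\eqref{eq-nielsen}. The upper bound in Theorem~\ref{thm-main} also has a dense and a sparse case, but it must save a power of $n$, and its branching step comes from Kane and Tao~\cite{KT}. For the lower bounds we use graphs that can be written as link graphs, turning solutions of a linear system into maximal independent sets. This relies on Behrend's sphere argument~\cite{B}, in the spirit of~\cite{GJ,HNS}, and on known low-rank matrices~\cite{CDR,CPR,GH}.

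Section~\ref{sec-prelim} collects the tools. Section~\ref{sec-main} is devoted to Theorem~\ref{thm-main}. Theorems~\ref{thm-small} and~\ref{thm-girth} are derived in Section~\ref{sec-other}, and Theorem~\ref{thm-range} in Section~\ref{sec-range}. We close with open problems in Section~\ref{sec-rmk}.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
All graphs are finite and simple. We write $v(\Ga)$ for the order of a graph $\Ga$, and $\mis_k(\Ga)$ for its number of maximal independent sets of size $k$. For $T\subseteq V(\Ga)$, let $N(T)$ be the set of vertices with a neighbour in $T$, let $N[T]:=N(T)\cup T$, and let $\Ga\setminus T$ be the graph obtained by deleting $T$. We write $[k]:=\{1,\ldots,k\}$, and $|y|$ for the Euclidean norm of a vector $y$. Logarithms are natural.

\subsection{Graph theoretic tools}
The first two facts follow directly from maximality.

\begin{fact}\label{fact-container}
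Let $I$ be a maximal independent set and $J$ any independent set in $\Ga$. Then $I\cap J=J\setminus N(I\setminus J)$. In particular, $J$ and $I\setminus J$ determine $I$.
\end{fact}

\begin{fact}\label{fact-delete}
Let $I$ be a maximal independent set in $\Ga$, let $T\subseteq I$, and let $X$ be disjoint from $I$. Then $I\setminus T$ is a maximal independent set in $\Ga\setminus(N[T]\cup X)$.
\end{fact}

For every prime power $q$ there are $(q+1)$-regular bipartite graphs of girth $6$ on $2(q^2+q+1)$ vertices and of girth $8$ on $2(q^3+q^2+q+1)$ vertices. These are the incidence graphs of projective planes and of generalised quadrangles (see~\cite{VM}). Taking $q$ to be a suitable power of $2$ and deleting edges gives the following.

\begin{fact}\label{fact-polygon}
For every $k$ there is a $C_4$-free bipartite graph with $k$ edges and $O(k^{2/3})$ vertices, and a $\{C_4,C_6\}$-free bipartite graph with $k$ edges and $O(k^{3/4})$ vertices.
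\end{fact}

\subsection{Counting partitions}
The next inequality is due to Kane and Tao~\cite{KT} and Ivanisvili~\cite{I}, who found the optimal exponent. We include a short proof with a weaker constant.

\begin{lemma}\label{lem-partition}
Let $j\ge3$ and $\theta:=1-1/(11\log j)$. Let $W$ be a finite set, and for $f:2^W\to[0,\infty)$ put $\|f\|:=\big(\sum_Af(A)^{1/\theta}\big)^\theta$. Then for any such functions $f_1,\ldots,f_j$,
$$\sum_{(A_1,\ldots,A_j)}\ \prod_{i=1}^jf_i(A_i)\le\prod_{i=1}^j\|f_i\|,$$
where the sum is over all ordered partitions of $W$ into $j$ possibly empty parts.
\end{lemma}

\begin{proof}
We induct on $|W|$, the case $W=\emptyset$ being an equality. We may assume that $\|f_i\|=1$ for all $i$. Fix $w\in W$ and let $x_i:=\sum_{A\ni w}f_i(A)^{1/\theta}$. Branch according to the part containing $w$, and apply the induction hypothesis in each branch. This bounds the sum by $\sum_i\pi_i^\theta$, where $\pi_i:=x_i\prod_{l\ne i}(1-x_l)$. It remains to show that $\sum_i\pi_i^\theta\le1$.

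For $T\subseteq[j]$ let $\pi(T):=\sum_{i\in T}\pi_i$. Take independent events with probabilities $x_1,\ldots,x_j$. Let $\alpha$ be the probability that some event indexed by $T$ occurs, and let $\beta$ be the same for the complement $T^c$. Then $\pi(T)\le\alpha(1-\beta)$ and $\pi(T^c)\le(1-\alpha)\beta$, so by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-sqrt}
\sqrt{\pi(T)}+\sqrt{\pi(T^c)}\le1.
\end{equation}
As $\theta\ge0.9$ and $j^{1-\theta}<1.1$, H\"older's inequality gives $\sum_{i\in T}\pi_i^\theta\le1.1\,\pi(T)^{0.9}$.

Suppose that some $\pi_i$ equals $z^2$ with $z>1/2$. By~\eqref{eq-sqrt} with $T=\{i\}$, we get $\sum_l\pi_l^\theta\le z+1.1(1-z)^{1.8}\le1$. Otherwise every $\pi_i$ is at most $1/4$, and we can choose $T$ greedily so that $|\pi(T)-\pi(T^c)|\le1/4$. The smaller of $\pi(T)$ and $\pi(T^c)$ is at most $1/4$ by~\eqref{eq-sqrt}. Hence $\pi([j])\le3/4$ and $\sum_l\pi_l^\theta\le1.1(3/4)^{0.9}<1$.
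\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
\subsection{From linear equations to maximal independent sets}
For subsets $B,S$ of an abelian group, the \emph{link graph} $L_S[B]$ of~\cite{BLST,LS} has vertex set $B$. Two vertices are adjacent if, together with some element of $S$, they form a solution of $x+y=z$ in some order. In our application $S=-S$, $0\notin S$, and a homomorphism to $\bZ$ maps $B$ to $1$ and $S$ to $0$. In this situation two vertices are adjacent exactly when their difference lies in $S$.

\begin{definition}
Let $H$ be a graph on $[k]$. An integer $k\times k$ matrix $A$ \emph{fits} $H$ if $A_{ii}\ne0$ for all $i$, and $A_{ij}=0$ whenever $i\ne j$ and $ij\notin E(H)$.
\end{definition}

The matrix need not be symmetric. All our lower bounds come from the following lemma.

\begin{lemma}\label{lem-transfer}
Let $H$ be a graph on $[k]$ and let $A$ be a matrix of rank $r<k$ that fits $H$. For all large $n$ there is an $n$-vertex graph $\Ga$ that has a homomorphism to $H$ and satisfies
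$$\mis_k(\Ga)\ge n^{k-r}e^{-O_A(\sqrt{\log n})}.$$
\end{lemma}

Note that if $H$ is $K_t$-free, or has no odd cycle of length at most $\ell$, then the same is true of $\Ga$.

\begin{proof}
Choose linearly independent integer vectors $w_1,\ldots,w_{k-r}$ in the kernel of $A$, and let $K:=\sum_a\|w_a\|_\infty$. Set
$$D:=\lfloor\sqrt{\log n}\rfloor,\qquad L:=\Big\lfloor\frac{(n/k)^{1/D}}{3K}\Big\rfloor,\qquad Q:=\{-KL,\ldots,KL\}^D.$$
Consider the $L^{(k-r)D}$ matrices $Y$ of size $k\times D$ in which every column has the form $\sum_az_aw_a$ with all $z_a\in[L]$. The rows $y_1,\ldots,y_k$ of such a matrix lie in $Q$. Since $AY=0$, they satisfy
\begin{equation}\label{eq-relation}
A_{ii}y_i=-\sum_{j:\,ij\in E(H)}A_{ij}y_j\qquad\text{for all }i\in[k].
\end{equation}
Each $\langle y_i,y_j\rangle$ is an integer of absolute value at most $DK^2L^2$. By the pigeonhole principle, there are integers $c_{ij}$ and a family $\mathcal Y$ of these matrices such that $\langle y_i,y_j\rangle=c_{ij}$ for all $i,j\in[k]$ and all $Y\in\mathcal Y$, and
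$$|\mathcal Y|\ge\frac{L^{(k-r)D}}{(3DK^2L^2)^{k^2}}\ge n^{k-r}e^{-O_A(\sqrt{\log n})}.$$
Here we used $L^D\ge(n/k)(6K)^{-D}$ and $\log L=O(\sqrt{\log n})$.

Let $e_1,\ldots,e_k$ be the standard basis of $\bZ^k$. In $\bZ^k\oplus\bZ^D$ define
\begin{align*}
B_i&:=\{(e_i,y):y\in Q,\ |y|^2=c_{ii}\},\qquad B:=B_1\cup\cdots\cup B_k,\\
S&:=\{(e_i-e_j,z):ij\in E(H),\ |z|^2\ne c_{ii}+c_{jj}-2c_{ij}\}.
\end{align*}
Thus $(e_i,y)$ and $(e_j,y')$ are adjacent in $L_S[B]$ if and only if $ij\in E(H)$ and $\langle y,y'\rangle\ne c_{ij}$. Sending $B_i$ to $i$ is a homomorphism to $H$, and $|B|\le k(3KL)^D\le n$.

For each $Y\in\mathcal Y$, the set $I_Y:=\{(e_i,y_i):i\in[k]\}$ is independent. To see that it is maximal, let $(e_i,y)\in B$ have no neighbour in $I_Y$. Then $\langle y-y_i,y_j\rangle=0$ whenever $ij\in E(H)$, so $\langle y-y_i,y_i\rangle=0$ by~\eqref{eq-relation}. Therefore
$$c_{ii}=|y|^2=|y_i|^2+|y-y_i|^2=c_{ii}+|y-y_i|^2,$$
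and $y=y_i$.

It remains to bring the order up to $n$. As $r<k$, the graph $H$ has an edge $ij$. Add $n-|B|$ new vertices, each with neighbourhood $B_j$, and map them to $i$. Every $I_Y$ meets $B_j$, so it remains maximal.
\end{proof}

\subsection{Proof of the lower bounds}
The construction in the next lemma goes back to Codenotti, Pudl\'ak and Resta~\cite{CPR}; see also~\cite{BKL,KPR}.

\begin{lemma}\label{lem-flags}
Let $F$ be a $C_4$-free bipartite graph. There is a $K_4$-free graph $H$ with vertex set $E(F)$, and a matrix of rank at most $v(F)$ that fits $H$. If $F$ is also $C_6$-free, then $H$ is triangle-free.
\end{lemma}

\begin{proof}
Write edges of $F$ as $uv$, with $u$ in the first class and $v$ in the second. For $f=uv$ and $f'=u'v'$ let
$$A_{ff'}:=\mathbf 1[u=u']+\mathbf 1[v=v']-\mathbf 1[u'v\in E(F)].$$
Each row is a function of $u'$ plus a function of $v'$, so $A$ has rank at most $v(F)$. We have $A_{ff}=1$, and $A_{ff'}=0$ if $f$ and $f'$ share exactly one vertex. Write $f\to f'$ if $f$ and $f'$ are disjoint and $u'v\in E(F)$. Then $A$ fits the graph $H$ in which $f$ and $f'$ are adjacent when $f\to f'$ or $f'\to f$.

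Let $f_i=u_iv_i$ for $i\in[3]$. If $f_1\to f_2$, $f_1\to f_3$ and $f_2\to f_3$, then $u_2v_1u_3v_2$ is a $4$-cycle in $F$. Every tournament on four vertices contains a transitive triple, so $H$ is $K_4$-free. It also follows that every triangle of $H$ can be labelled so that $f_1\to f_2\to f_3\to f_1$. In that case $u_1v_1u_2v_2u_3v_3$ is a $6$-cycle in $F$.
\end{proof}

By Fact~\ref{fact-polygon} and Lemma~\ref{lem-flags}, some triangle-free graph on $k$ vertices is fitted by a matrix of rank $O(k^{3/4})$. Likewise, some $K_4$-free graph on $k$ vertices is fitted by a matrix of rank $O(k^{2/3})$. Lemma~\ref{lem-transfer} now yields both lower bounds in Theorem~\ref{thm-main}.

\subsection{A new bound for sets with small common neighbourhoods}
In the extremal graph for~\eqref{eq-nielsen}, the vertices of a maximal independent set have disjoint neighbourhoods. The next lemma shows that in a triangle-free graph, sets that even roughly behave in this way are rarer by a large power of $n$.

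\begin{lemma}\label{lem-sparse}
Let $j\ge3$ and $0<\gamma<1$, and let $n$ be sufficiently large. Let $\Ga$ be a triangle-free graph on at most $n$ vertices. Then $\Ga$ has at most $n^{j-\gamma j/(100\log j)}$ maximal independent sets of size $j$ in which every two vertices have fewer than $n^{1-\gamma}$ common neighbours.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of orderings $(y_1,\ldots,y_j)$ of such sets, and put $b:=n^{1-\gamma}\log^2n$. Form $W\subseteq V(\Ga)$ by including each vertex independently with probability $p:=n^{\gamma-1}/j^2$. Call $N(u)\cap W$ the \emph{type} of a vertex $u$. With probability at least $1-n^2e^{-pb}=1-o(1)$,
\begin{equation}\label{eq-types}
|N(u)\triangle N(u')|\le b\quad\text{whenever $u$ and $u'$ have the same type.}
\end{equation}

Fix a tuple in $\cF$. By maximality, all but at most $j+\binom j2n^{1-\gamma}\le1/(2p)$ vertices have exactly one neighbour in it. With probability at least $1/2$, the set $W$ avoids the exceptional vertices, and then the types of $y_1,\ldots,y_j$ partition $W$. We can therefore fix $W$ so that~\eqref{eq-types} holds and the family $\cF'\subseteq\cF$ of tuples whose types partition $W$ has size at least $|\cF|/3$.

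Call a type \emph{heavy} if at least $n^{1-\gamma/4}$ vertices have it, and \emph{light} otherwise. There are at most $n^{\gamma/4}$ heavy types. Fix $P\subseteq[j]$ and let $h:=|P|$. We count the tuples in $\cF'$ for which $P$ is the set of indices $i$ such that $y_i$ has heavy type.

\case{1: $h\le j/2$.} Let $f(A)$ be the number of vertices of type $A$. For $i\in P$ put $f_i:=f$. For $i\notin P$, let $f_i$ agree with $f$ on light types and vanish on heavy ones. We have
$$\|f_i\|\le\Big(\max_Af_i(A)\Big)^{1-\theta}\Big(\sum_Af_i(A)\Big)^\theta,$$
which is at most $n$ for $i\in P$ and at most $n^{1-\gamma(1-\theta)/4}$ for $i\notin P$. By Lemma~\ref{lem-partition}, the number of tuples is at most
$$n^{j-\gamma(1-\theta)j/8}=n^{j-\gamma j/(88\log j)}.$$

\case{2: $h>j/2$.} Choose the vertices $y_i$ for $i\notin P$ and the types of $y_i$ for $i\in P$. There are at most $n^{j-h+\gamma h/4}$ choices, and we consider one that extends to a tuple in $\cF'$. For $i\in P$, fix a vertex $r_i$ of the chosen type. Let
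$$R_0:=V(\Ga)\setminus\Big(\bigcup_{i\notin P}N(y_i)\cup\bigcup_{i\in P}N(r_i)\Big).$$
In any extension, a vertex of $R_0$ either belongs to the tuple or lies in $N(y_i)\setminus N(r_i)$ for some $i\in P$. So $|R_0|\le j+jb$ by~\eqref{eq-types}. Let $R$ be the union of $R_0$ and all the sets $N(r_i)$, $i\in P$, that have size at most $b$. Then $|R|\le3jb$, and $R$ depends only on the choices made so far.

Consider an extension and an index $i\in P$ with $y_i\notin R$. As the tuple is independent, there is an index $l=l(i)\in P$ with $y_i\in N(r_l)$ and $|N(r_l)|>b$. We claim that $l\ne i$. Otherwise $y_i$ and $r_i$ are adjacent, so their neighbourhoods are disjoint because $\Ga$ is triangle-free. Then~\eqref{eq-types} gives $|N(r_i)|\le b$, a contradiction. Thus $y_i$ lies in $N(r_l)\setminus N(y_l)$, a set of size at most $b$ that is known once a different vertex $y_l$ is known.

In one of the two monotone orders of $P$, at least $h/2$ indices $i$ either have $y_i\in R$ or come after $l(i)$. There are $O_j(1)$ ways to specify this order, the indices with $y_i\in R$, and the values $l(i)$. Now choose the vertices $y_i$, $i\in P$, in this order. At least $h/2$ of them have at most $3jb$ options each, so there are at most $n^{h-\gamma h/2+o(1)}$ extensions. In total this case has at most
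$$n^{j-\gamma h/4+o(1)}\le n^{j-\gamma j/8+o(1)}$$
tuples.

\medskip
Summing over the $2^j$ sets $P$ and using $|\cF|\le3|\cF'|$ gives the lemma.
\end{proof}

\subsection{Proof of the upper bound}
Let $\Ga$ be a triangle-free graph on $n$ vertices, and set
$$a:=\Big\lfloor\frac{\log k}{4\log\log k}\Big\rfloor,\qquad\gamma:=\frac1a,\qquad j:=a^3.$$
Call two vertices \emph{close} if they have at least $n^{1-\gamma}$ common neighbours. The Erd\H os--Szekeres bound on Ramsey numbers gives $R(a,j)\le\binom{a+j}a\le(2a^3)^a\le k$. So every maximal independent set $I$ of size $k$ falls into one of the following two cases.

\case{1: $I$ contains $a$ pairwise close vertices $y_1,\ldots,y_a$.} Include each vertex of $\Ga$ independently with probability $n^{\gamma-1}\log^2n$. With high probability we obtain a set $X$ of size at most $2n^\gamma\log^2n$ that contains a common neighbour of every close pair. Fix one such $X$, to be used for all $I$.

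For distinct $i,l\in[a]$, choose a common neighbour $w_{il}=w_{li}\in X$ of $y_i$ and $y_l$. Define the container
$$J:=\bigcup_{i=1}^a\ \bigcap_{l\ne i}N(w_{il}).$$
Any two vertices of $J$ have a common neighbour, so $J$ is independent. Also $y_1,\ldots,y_a\in J$, and hence $|I\setminus J|\le k-a$. By Fact~\ref{fact-container}, the number of sets $I$ in this case is at most
$$|X|^{\binom a2}\cdot O(n^{k-a})\le n^{k-(a+1)/2+o(1)}.$$

\case{2: $I$ contains $j$ vertices no two of which are close.} Let $T$ consist of the other $k-j$ vertices of $I$. By Fact~\ref{fact-delete}, the set $I\setminus T$ is counted by Lemma~\ref{lem-sparse} applied to $\Ga\setminus N[T]$. So the number of sets $I$ in this case is at most
$$n^{k-j}\cdot n^{j-\gamma j/(100\log j)}=n^{k-a^2/(300\log a)}\le n^{k-a}.$$

\medskip
Altogether $\mis_k(\Ga)\le n^{k-a/2}$ for large $n$, which completes the proof of Theorem~\ref{thm-main}.\qed

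\section{Other base graphs}\label{sec-other}
\subsection{The Clebsch graph}
The low rank used below was exploited by Cameron, Dang and Riis~\cite{CDR} in their work on guessing games.

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Let $H_0$ be the Cayley graph of $\bZ_2^4$ generated by the four unit vectors and their sum. The generating set is sum-free, so $H_0$ is triangle-free. A character that takes the value $-1$ on exactly $i$ unit vectors has eigenvalue $4-2i+(-1)^i$. This equals $1$ exactly when $i\in\{1,2\}$, that is, for $10$ of the $16$ characters. Subtracting the identity from the adjacency matrix thus gives a matrix $A_0$ of rank $6$ that fits $H_0$.

Replace each of the five neighbours of $0$ by a clique of order $\lceil(t-1)/2\rceil$, every other vertex by a clique of order $\lfloor(t-1)/2\rfloor$, and every edge by a complete bipartite graph. The neighbours of $0$ are independent, so the resulting graph $H_1$ is $K_t$-free. It has $8(t-1)$ vertices if $t$ is odd and $8(t-1)-3$ if $t$ is even, hence at least $7(t-1)$ in either case. Repeating rows and columns of $A_0$ gives a matrix of rank $6$ that fits $H_1$.

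Let $H$ be the disjoint union of an induced subgraph of $H_1$ on $\min\{k,7(t-1)\}$ vertices and as few cliques of order at most $t-1$ as are needed to reach $k$ vertices. Use an all-ones block for each of these cliques. As $k>6(t-1)$, we obtain a matrix of rank at most $\lceil k/(t-1)\rceil-1$ that fits $H$. Since $k-\lceil k/(t-1)\rceil=\lfloor(t-2)k/(t-1)\rfloor$, Lemma~\ref{lem-transfer} finishes the proof.
\end{proof}

\subsection{Graphs without short odd cycles}
The base graph here is a variant of the generalised Kneser graphs used by Golovnev and Haviv~\cite{GH}.

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
Let $D$ be the least integer with $2^{D-1}\ge k$. Choose $k$ vectors of even weight in $\{0,1\}^D$, and join two of them in $H$ if their Hamming distance $\rho$ exceeds $(1-1/\ell)D$. Along each edge, fewer than $D/\ell$ coordinates stay fixed. In a cycle of length at most $\ell$, some coordinate therefore changes at every step, so the cycle is even.

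Let $h:=\lfloor(1-1/\ell)D/2\rfloor$ and $A_{uv}:=\prod_{i=1}^h(\rho(u,v)-2i)$. All distances are even, so $A$ fits $H$. Each row of $A$ is a polynomial of degree at most $h$ in the coordinates of $v$. By Hoeffding's inequality, the rank of $A$ is at most
$$\sum_{i\le h}\binom Di\le2^De^{-D/(2\ell^2)}\le4k^{1-1/(2\ell^2)}.$$
The upper bound on $d$ follows from Lemma~\ref{lem-transfer}.

For the lower bound on $d$, let $\Ga$ be an $n$-vertex $\{C_3,C_5\}$-free graph. For each vertex $x$, the set $J_x$ of vertices at distance exactly $2$ from $x$ is independent. Put $s:=\lfloor\sqrt{k/\log k}\rfloor$ and $j:=\lfloor k/s\rfloor$, and let $I$ be a maximal independent set of size $k$.

If $|I\cap J_x|\ge s$ for some $x\in I$, then by Fact~\ref{fact-container} the set $I$ is determined by $I\setminus J_x$ with the element $x$ marked. There are $O(n^{k-s})$ such sets $I$. Otherwise we can greedily pick $j$ vertices of $I$ no two of which have a common neighbour. By Fact~\ref{fact-delete} and Lemma~\ref{lem-sparse} with $\gamma=1/2$, there are at most $n^{k-j/(200\log j)}$ such sets $I$. Both $s$ and $j/\log j$ are $\Omega(\sqrt{k/\log k})$, as required.
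\end{proof}

\section{Sets of growing size}\label{sec-range}
We first prove~\eqref{eq-stab}. In the stability lemma of~\cite{LS}, excess edges pay for an exponential saving in the induction. Here the saving is paid for by the non-edges that Tur\'an's theorem forces into each neighbourhood. Branching at a vertex of minimum degree is standard; see for instance~\cite{By}.

\begin{lemma}\label{lem-weighted}
Let $q\ge t\ge3$ be integers. Put $x:=q/(q+1)$, $\eta:=1-1/(14t^2)$ and $\lambda:=1/(\eta qx^q)$. Then every $K_t$-free graph $\Ga$ satisfies
$$\sum_I\lambda^{|I|}\le x^{-v(\Ga)},$$
where the sum is over all maximal independent sets of $\Ga$.
\end{lemma}

\begin{proof}
We induct on $v(\Ga)$. For the graph with no vertices both sides equal $1$. Otherwise let $v$ be a vertex of minimum degree, and write $N[v]=\{u_1,\ldots,u_s\}$. Let $a_i$ be the number of non-neighbours of $u_i$ among $u_1,\ldots,u_{i-1}$.

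Every maximal independent set $I$ meets $N[v]$. If $u_i$ is its first vertex there, then by Fact~\ref{fact-delete} the set $I\setminus\{u_i\}$ is a maximal independent set in $\Ga\setminus(N[u_i]\cup\{u_1,\ldots,u_{i-1}\})$. This graph has at most $v(\Ga)-s-a_i$ vertices. By the induction hypothesis, it suffices to show that
\begin{equation}\label{eq-branch}
x^s\sum_{i=1}^sx^{a_i}\le\eta g(q),\qquad\text{where }g(u):=ux^u.
\end{equation}
On the positive integers, $g$ increases up to $q$ and attains its maximum there. Note also that $1/e\le x^q\le1/2$.

If $s\le t-1$, the left side of~\eqref{eq-branch} is at most
$$g(t-1)=\frac{(t-1)(q+1)}{tq}\,g(t)\le\Big(1-\frac1{t^2}\Big)g(q).$$
If $s\le q/4$, it is at most $q/4\le(e/4)g(q)$. Both bounds suffice, so assume that $s\ge t$ and $s>q/4$. By Tur\'an's theorem, the number of non-edges in $N[v]$ is
$$\sum_ia_i\ge\frac{s^2}{2(t-1)}-\frac s2\ge\frac{s^2}{2t^2}.$$
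Since $x^s\le2^{-1/4}<6/7$, convexity gives $x^a\le1-a/(7s)$ for $0\le a\le s$. Hence $\sum_ix^{a_i}\le\eta s$, and the left side of~\eqref{eq-branch} is at most $\eta g(s)\le\eta g(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
Write $n=qk+s$ with $0\le s<k$, so that $q\ge t$. By Lemma~\ref{lem-weighted},
$$m_t(n,k)\le\lambda^{-k}x^{-n}=\eta^kq^{k-s}(q+1)^s,$$
which is~\eqref{eq-stab}.

Now consider a sequence of pairs $(n,k)$ with $n\ge tk$. If $n/k$ is bounded along a subsequence, then $\log m(n,k)=O(k)$ there, and~\eqref{eq-stab} keeps $\log m_t(n,k)/\log m(n,k)$ bounded away from $1$. If $n/k\to\infty$ but $k$ is bounded along a subsequence, the same conclusion follows from~\eqref{eq-nielsen} and~\eqref{eq-trivial}.

Finally, suppose that $k\to\infty$ and $n/k\to\infty$, and fix $\varepsilon>0$. By Theorem~\ref{thm-main}, there are $k_0\ge2$ and $n_0$ such that $m_3(n',k')\ge(n')^{(1-\varepsilon)k'}$ whenever $k_0\le k'<2k_0$ and $n'\ge n_0$. Write $k=k_1+\cdots+k_b$ with $k_0\le k_i<2k_0$, and $n=n_1+\cdots+n_b$ with $n_i\ge\lfloor n/b\rfloor\ge n/k$. Taking a disjoint union of extremal graphs gives
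$$m_t(n,k)\ge\prod_{i=1}^bm_3(n_i,k_i)\ge(n/k)^{(1-\varepsilon)k}\ge m(n,k)^{1-\varepsilon}.$$
As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec-rmk}
We have shown that the exponent of $m_t(n,k)$ is $k-o(k)$ for every $t\ge3$. The size of the error term remains open, as do the small cases.

\begin{itemize}
\item Every triangle-free graph on $k$ vertices has an independent set of size $\lfloor\sqrt k\rfloor$. By Fact~\ref{fact-container}, a graph with a homomorphism to a fixed triangle-free graph therefore has $O(n^{k-\lfloor\sqrt k\rfloor})$ maximal independent sets of size $k$. So Lemma~\ref{lem-transfer} cannot reduce the error term for $t=3$ below this order. Our general upper bound is much weaker because of its use of Ramsey's theorem, and Theorem~\ref{thm-girth} suggests that this loss is avoidable.

\begin{conjecture}
For every $t\ge3$ there is $c_t>0$ such that $m_t(n,k)=O\big(n^{k-k^{c_t}}\big)$ for all sufficiently large fixed $k$.
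\end{conjecture}

For $t\ge4$ we do not know whether the error term tends to infinity.

\medskip

\item Our results do not decide whether $m_3(n,k)=O(n^{k/2})$ for $5\le k\le12$. By Lemma~\ref{lem-transfer}, a triangle-free graph on $k$ vertices fitted by a matrix of rank less than $k/2$ would be enough to refute this.
\end{itemize}

\end{document}
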